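\documentclass{amsart}
\usepackage{amssymb}

\def \d{\delta}
\def \ra{\rightarrow}
\def \bZ{{\mathbb Z}}
\def \cO{{\mathcal O}}
\newcommand{\Cp}{{\mathbb C}_p}
\newcommand{\OCp}{{\mathbb C}_p^{\circ}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\be}{{\bf e}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Fil}{\operatorname{Fil}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\begin{document}
\title{Polar orders of arithmetic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact rate at which $\d$-characters and isogeny covariant $\d$-modular forms acquire denominators under ramification. We show that an isogeny covariant $\d$-function on a Siegel moduli space is totally $\d$-overconvergent, with no assumption on its weight, as soon as its domain contains a non-ordinary point. We also show that every $\d^{\alg}$-function extends continuously to $\Cp$.
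\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be the completion of the maximal unramified extension of $\bZ_p$. An arithmetic differential equation on a smooth $R$-scheme $V$, in the sense of Buium \cite{char,book}, is a function $f:V(R)\ra R$ which is locally a $p$-adic limit of polynomials in coordinates and their iterated Fermat quotients. To look for ramified solutions one must know that $f$ converges at ramified points. Buium and Saha \cite{over} proved this for the basic examples when the ramification index $e$ is at most $p-1$.

Buium and Miller \cite{BM} removed the restriction on $e$. They treated $\d$-characters of abelian schemes, isogeny covariant Siegel $\d$-modular forms of basic weight, the forms $f^{\sharp}$, and the isogeny covariant forms on the ordinary locus of a modular curve. In each case they bounded the {\it polar order}, that is, the exponent of the power of $p$ in the denominators, by a multiple of $\log e$ plus a constant. They extended these functions to $\Cp$-points except in the Siegel case, where they expected the same result, and they left open whether such an extension always exists. In the later theory with several Frobenius automorphisms \cite{PDE}, the extension of $\d$-modular forms to $\Cp$ is again obtained on the ordinary locus.

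The aim of this paper is to give these results their sharp form. For each of the examples above we show that the polar order is $\mu\log_p e+O(1)$ and we identify $\mu$. For the basic examples we compute the polar order exactly. In the Siegel case we drop all hypotheses on weight and size, and we determine the open sets of the moduli space on which this can be done: they are those which contain a non-ordinary point. Finally, we show that the extension to $\Cp$ always exists.

The idea is to replace the Fermat quotients of a coordinate $T$ by the differences $\phi^i(T)-T^{p^i}$, which do not depend on a uniformizer. Allowing ramification index $e$ then amounts, up to a bounded factor in the exponent, to letting these differences have absolute value $p^{-1/e}$. Total overconvergence becomes convergence on an open unit polydisc, and the polar order becomes logarithmic growth in the sense of Dwork \cite{Dwork}, which is governed by Frobenius slopes. Removing the weight needs a second idea. The obstruction to the invariance of $f$ under the symplectic Lie algebra lies in an $F$-isocrystal, and this isocrystal must vanish if it extends across a non-ordinary point.

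Several ingredients have antecedents. Dogra and Saha \cite[Sec. 3]{DS} take rigid analytic functions on a tube around the graph of Frobenius as their definition of $\d$-functions. The comparison of logarithmic growth with slopes is due to Dwork and to Chiarellotto and Tsuzuki \cite{CT}; we prove the two-sided form that we need. Relations between $\d$-characters and crystalline cohomology are established in \cite{GPS,Pandit}. The study of covariant forms with a weight through their expansions is due to Barcau and Buium \cite{Barcau,siegel,book}, and to Buium and Vasiu \cite{BV} for Serre--Tate expansions in arbitrary genus. Proposition \ref{ordball} is a version of this without weights. The operator $D$ of Section \ref{nonord} is made from the derivations which give the $\d$-Serre operators of \cite{Barcau,book}.

\section{Main concepts and results}

\subsection{Basic fields and rings}
We use the setting of \cite{BM}. Let $p\geq 5$, $k=\overline{\mathbb F}_p$, $R=W(k)$ and $K=R[1/p]$. Let $R^{\alg}$ and $\OCp$ be the valuation rings of $K^{\alg}\subset\Cp$ and of $\Cp$, and normalize $|p|=p^{-1}$. Fix an automorphism $\phi$ of $K^{\alg}$ extending the Frobenius of $K$. It is an isometry, so it extends to $\Cp$.

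Let $\Pi$ be the set of roots $\pi$ of Eisenstein polynomials over $\bZ_p^{\rm ur}$ with ${\mathbb Q}_p(\pi)/{\mathbb Q}_p$ Galois. Put $R_\pi=R[\pi]$, $K_\pi=K(\pi)$ and $e=e(\pi)=[K_\pi:K]$. The fields $K_\pi$ are $\phi$-stable and their union is $K^{\alg}$. We write $\log_p$ for the real logarithm to base $p$, and $\log$ for the $p$-adic or formal logarithm.

\subsection{$\d$-functions and their growth}
Put $\d_\pi x=(\phi(x)-x^p)/\pi$ and $\d=\d_p$. Let $V$ be a smooth $R$-scheme. A {\it $\d_\pi$-function of order $r$} is a map $V(R_\pi)\ra R_\pi$ given on affine open sets by restricted power series in $x,\d_\pi x,\dots,\d_\pi^rx$, where $x$ is a tuple of affine coordinates. We may always assume $r\geq1$. For $\pi=p$ one speaks of {\it $\d$-functions}.

A $\d$-function $f$ is {\it $\d_\pi$-overconvergent} if $p^\nu f$ extends to a $\d_\pi$-function of the same order for some $\nu\geq 0$. The extension is unique, and the least such $\nu$ is the {\it polar order} $\nu(f,\pi)$. If this holds for all $\pi\in\Pi$, then $f$ is {\it totally $\d$-overconvergent}. It is {\it tempered} if moreover $\nu(f,\pi)=O(1+\log_p e)$. A {\it $\d^{\alg}$-function} is a map $V(R^{\alg})\ra K^{\alg}$ whose restriction to each $V(R_\pi)$ is a $K$-multiple of a $\d_\pi$-function, of an order which may depend on $\pi$. A totally $\d$-overconvergent $f$ extends to a unique $\d^{\alg}$-function $f^{\alg}$. All these notions are from \cite{over,BM}.

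\begin{definition}
We say that $f$ has {\it growth} $\mu$ if it is totally $\d$-overconvergent and $\nu(f,\pi)-\mu\log_p e(\pi)$ is bounded, above and below, on $\Pi$.
\end{definition}

Such an $f$ is tempered.

\subsection{$\d$-characters}
A {\it $\d$-character} of an abelian scheme $A/R$ is a $\d$-function $\psi:A(R)\ra R$ which is a homomorphism. For $\omega\in H^0(A,\Omega)\otimes K$ let $\ell_\omega$ be its formal integral at the origin. If $\psi$ has order $r$, then near the origin
\begin{equation}\label{symbol}
\psi=\sum_{i=0}^r\phi^i\circ\ell_{\omega_i}
\end{equation}
for unique forms $\omega_0,\dots,\omega_r$; cf. \cite[Lem. 2.8]{char} and Section \ref{chars}. For $\psi\ne0$ let $\mu(\psi)$ be the largest slope of the smallest subisocrystal of $H^1_{\rm dR}(A/R)\otimes K$ containing $\omega_0,\dots,\omega_r$.

\subsection{Covariant $\d$-functions}
Let $X/R$ be a fine moduli scheme of principally polarized abelian schemes $(A,\theta)$ of dimension $g$ with a structure of level $N$ prime to $p$. Let $B\ra X$ be the $GL_g$-bundle of bases $\omega=(\omega_1,\dots,\omega_g)^\top$ of $H^0(A,\Omega)$. Throughout, $U\subset X$ is an open set with $U_k$ non-empty and connected, and $B_U$ is its preimage in $B$.

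\begin{definition}
A $\d$-function $f$ on $B_U$ is {\it covariant of degree} $m\in\bZ$ if
$$f(A_1,\omega^{(1)})=c^m f(A_2,\omega^{(2)})$$
for every isogeny $\tau:A_1\ra A_2$ which preserves the level structures and satisfies $\tau^*\omega^{(2)}=\omega^{(1)}$ and $\tau^*\theta_2=c\,\theta_1$, with $c$ an integer prime to $p$. It has {\it algebraic weight} if its restriction to each fibre $\{\lambda\omega;\ \lambda\in GL_g(R)\}$ is a polynomial over $K$ in the entries of the matrices $\phi^i(\lambda)^{\pm1}$.
\end{definition}

All the isogeny covariant forms of \cite{BM} are covariant and have algebraic weight. The entries of a form of size $g$ and basic weight have degree $1$. A form of size $1$ and weight $w\in\bZ[\phi]$ has degree $-g\deg(w)/2$.

Let $\Phi$ be the crystalline Frobenius on $H^1_{\rm dR}(A/R)$ and let $\langle\ ,\ \rangle$ be the pairing given by $\theta$. The basic forms of Barcau and Buium \cite[Sec. 4.1]{siegel} are the matrices
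$$f^r=\frac1p\langle\Phi^r\omega,\omega^\top\rangle,\qquad f^{ab}=\phi^b f^{a-b}\quad (a>b\geq0).$$
By \cite[Thm. 1.7]{siegel}, every isogeny covariant Siegel $\d$-modular form of size $g$ and basic weight is a constant multiple of some $f^{ab}$ or of its transpose.

Let $A\ra V$ be a principally polarized abelian scheme, with $V$ smooth over $R$ and $V_k$ connected. On an affine open set with \'etale coordinates, let $\nabla^{[\alpha]}=\nabla^\alpha/\alpha!$ be the divided powers of the Gauss--Manin connection on $H^1_{\rm dR}$. The {\it generic logarithmic growth} $\mu(A/V)$ is the infimum of the $\mu\geq0$ such that $|\nabla^{[\alpha]}x|=O(|\alpha|^\mu)$ for all sections $x$, where $|\ |$ is the Gauss norm. Theorem \ref{T4} shows that it does not depend on the chart.

\subsection{Main results and structure of the paper}

\begin{theorem}\label{T1}
Let $\psi\neq0$ be a $\d$-character of an abelian scheme $A/R$.

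1) $\psi$ has growth $\mu(\psi)$. The maximum of $\mu(\psi)$ over all $\psi$ is the largest Newton slope of $A_k$.

2) If $A$ is an elliptic curve whose formal group has height $h$, and $\psi$ is not divisible by $p$, then $\nu(\psi,\pi)=\lceil(\log_p e)/h\rceil$ for all $\pi\in\Pi$.
\end{theorem}

So the bound $\log_pe+O(1)$ of \cite{BM} is attained on $A$ if and only if $A_k$ has positive $p$-rank. The forms $f^\sharp$ are treated in Corollary \ref{sharp}.

\begin{theorem}\label{T2}
Assume that $U_k$ contains a non-ordinary point; for instance, $U$ may be a connected component of $X$. Let $f\ne0$ be a covariant $\d$-function on $B_U$ of degree $m$ and order $r$.

1) $f$ is a homogeneous polynomial of degree $m$ over $K$ in the entries of the matrices $f^{ab}$, $0\leq b<a\leq r$.

2) $f$ is totally $\d$-overconvergent and has growth $m$.

3) Each entry of each $f^{ab}$ has polar order exactly $\lceil\log_pe\rceil$, for all $\pi\in\Pi$.
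\end{theorem}

\begin{theorem}\label{T3}
Assume that all points of $U_k$ are ordinary. Let $f\neq0$ be a covariant $\d$-function on $B_U$ of degree $m$.

1) $f$ is totally $\d$-overconvergent if and only if its restrictions to the fibres over the points of $U(R)$ are.

2) If $f$ has algebraic weight, then $f$ has growth $m$.

3) There is a covariant $\d$-function of degree $0$ on $B_U$ which is not totally $\d$-overconvergent.
\end{theorem}

\begin{remark}
For $g=1$, a non-zero isogeny covariant form of weight $w$ has growth $-\deg(w)/2$. In particular $f^\partial$ and $f_\partial$ have bounded polar order. A non-zero cyclic product $f_{a_1\dots a_{2n}}$ on $B$ has growth $ng$. Hence the bound stated for cyclic products in \cite[Sec. 5.3]{BM} (arXiv version) has to be multiplied by $ng$.
\end{remark}

On a smaller family the forms $f^{ab}$ may grow more slowly.

\begin{theorem}\label{T4}
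Let $A\ra V$ be as above and let $\omega$ be a basis of its $1$-forms. For all $a>b\geq0$, the largest polar order of an entry of $f^{ab}(A,\theta,\omega)$ is $\mu(A/V)\log_pe+O(1)$. The number $\mu(A/V)$ is a difference of two Newton slopes of the fibre of $A$ at the generic point of $V_k$.
\end{theorem}

For example, the polar orders are bounded on every family with supersingular reduction. Our last result answers the question on $\Cp$-points raised in \cite[Sec. 2.5]{BM}.

\begin{theorem}\label{T5}
Every $\d^{\alg}$-function on a smooth $R$-scheme $V$ extends uniquely to a continuous function $V(\OCp)\ra\Cp$.

More precisely, assume that $V$ is affine with \'etale coordinates $T$ and that $V_k$ is connected. Put $u_i=\phi^i(T)-T^{p^i}$. Then the $\d^{\alg}$-functions on $V$ are exactly the sums
$$\sum_\alpha a_\alpha\cdot(u_1,\dots,u_r)^\alpha,\qquad r\geq1,\quad a_\alpha\in\cO(\widehat V)[1/p],$$
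such that $|a_\alpha|\rho^{|\alpha|}\ra0$ for every $\rho<1$.
\end{theorem}

Section \ref{est} collects estimates for power series. Section \ref{analytic} translates overconvergence into these terms and proves Theorem \ref{T5}. Section \ref{mod} deals with $\d$-modular forms and Section \ref{chars} with $\d$-characters.

\section{Some simple estimates}\label{est}

Let $L\supset k$ be an algebraically closed field and $t$ a tuple of variables. For a series $y=\sum c_\alpha t^\alpha$ over $W(L)[1/p]$ and $s>0$ put
$$|y|_s=\sup_\alpha|c_\alpha|\,p^{-s|\alpha|}.$$
This is non-increasing in $s$, and it is multiplicative on series which converge on the open unit polydisc. The symbols $O$ and $\asymp$, applied to functions of $s$, refer to $s\ra0$. We call $y$ {\it bounded} if $|y|_s=O(1)$, that is, if $y\in W(L)[[t]][1/p]$. Put $\sigma y=y^\phi(t^p)$, so that $|\sigma y|_s=|y|_{ps}$.

\begin{example}\label{logs}
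Let $\ell=t+\cdots$ be the logarithm of a one-dimensional formal group of height $h$ over $R$. Its Newton polygon has vertices $(p^{hn},-n)$, $n\geq0$. Hence
$$|\ell|_s=p^{L_h(s)}\asymp s^{-1/h},\qquad L_h(s):=\max_{n\geq0}\,(n-p^{hn}s).$$
For every integer $e\geq1$ we have
\begin{equation}\label{ceil}
1+\lceil L_h(1/e)\rceil=1+\max_{n\geq 0}\,(n-\lfloor p^{hn}/e\rfloor)=\lceil(\log_pe)/h\rceil .
\end{equation}
Indeed, the maximum is attained at the largest $n$ with $p^{hn}<e$ if $e>1$, and at $n=0$ if $e=1$.
\end{example}

\begin{lemma}\label{nocancel}
Let $y\in tK[[t]]$ be a series in one variable which converges on the open unit disc, and let $c_0,\dots,c_r\in K$. Then
$$\sup_{a\in\pi R_\pi}\Big|\sum_i c_i\phi^i(y(a))\Big|=\max_i|c_i|\cdot|y|_{1/e}.$$
\end{lemma}

\begin{proof}
We may assume that the right side is not zero. Write $y(\pi x)=c\,y_1(x)$ with $c\in K_\pi$ and $|c|=|y|_{1/e}$. Then $y_1$ is a restricted series over $R_\pi$ whose reduction $\bar y_1\in k[x]$ is not constant. Divide the sum by an element of absolute value $|c|\max|c_i|$. The result is integral and reduces to $\sum\bar d_i\,\bar y_1(\bar x)^{p^i}$, with $\bar d_i\in k$ not all zero. This is a non-zero polynomial in $\bar x$.
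\end{proof}

\begin{lemma}\label{frob}
Let $h\geq1$, $\rho\in\frac1h\bZ$ and $\mu\geq0$. Assume that $|y|_s<\infty$ for some $s$ and that $|\sigma^hy-p^{h\rho}y|_s=O(s^{-\mu})$. Then either $|y|_s=O(s^{-\mu})$, or $\rho>\mu$ and $|y|_s\asymp s^{-\rho}$.
\end{lemma}

\begin{proof}
Choose $s_0$ with $|y|_{s_0}<\infty$, and put $s_n=s_0p^{-hn}$ and $a_n=s_n^\mu|y|_{s_n}$. By the ultrametric inequality there is a constant $C$ such that
$$a_{n+1}\leq p^{h(\rho-\mu)}\max(a_n,C),$$
with equality if $a_n>C$. If $(a_n)$ is bounded we are in the first case. Otherwise $\rho>\mu$ and some $a_n$ exceeds $C$, and from there on $a_{n+1}=p^{h(\rho-\mu)}a_n$. In both cases monotonicity in $s$ fills the gaps between the $s_n$.
\end{proof}

\begin{lemma}\label{unique}
Let $t_0,\dots,t_r$ be $d$-tuples of variables and let $G\in K[[t_0,\dots,t_r]]$ converge near $0$. If $G(a,\phi a,\dots,\phi^ra)=0$ for all small $a\in R^d$, then $G=0$.
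\end{lemma}

\begin{proof}
Replacing $a$ by $ca$ with $c\in\bZ_p$, we reduce to the case of a homogeneous polynomial. Let $b_0,\dots,b_r$ be a $\bZ_p$-basis of $W({\mathbb F}_{p^{r+1}})$ and take $a=\sum b_jx_j$ with $x_j\in\bZ_p^d$. The matrix $(\phi^ib_j)$ is invertible, so $G$ vanishes on a Zariski dense set.
\end{proof}

\section{Analytic view on $\d_\pi$-overconvergence}\label{analytic}

\subsection{Radii of convergence}
We treat two cases together.

\smallskip
(a) $V$ is a {\it chart}: it is affine, it has \'etale coordinates $T$, and $V_k$ is non-empty and connected. We put $S=\cO(\widehat V)$.

(b) $S=R[[t]]$, and each entry of $T$ is the corresponding entry of $t$ or of $1+t$.
\smallskip

Put $S_\pi=S\otimes_RR_\pi$ and $S^r_\pi=S_\pi[\d_\pi T,\dots,\d_\pi^rT]^{\widehat{\ }}$. Give $S_\pi[1/p]$ and $S^r_\pi[1/p]$ the Gauss norms, with unit balls $S_\pi$ and $S^r_\pi$, and write $|\ |_\pi$ for the second norm.

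In case (a), $S^r_\pi$ is the ring of $\d_\pi$-functions of order $r$ \cite[Prop. 1.4]{char}. Every $k$-point of the reduced ring $S^r_\pi/\pi$ is the jet of a point of $V(R_\pi)$, so $|\ |_\pi$ is the supremum norm on $V(R_\pi)$. On any smooth $V$ we write $|f|_\pi$ for the supremum on $V(R_\pi)$ of the extension of $f$. Thus
\begin{equation}\label{polar}
\nu(f,\pi)=\max\{0,\lceil\log_p|f|_\pi\rceil\}.
\end{equation}

Let $u=(u_1,\dots,u_r)$, where $u_i=\phi^i(T)-T^{p^i}$. The tuple $u_i$ is a non-zero constant times $\d^i_\pi T$, plus a polynomial in $T,\d_\pi T,\dots,\d_\pi^{i-1}T$ which vanishes when these derivatives vanish. Therefore, as in the proof of \cite[Prop. 2.2]{over},
$$S^r_\pi\subset S_\pi[1/p][[\d_\pi T,\dots,\d^r_\pi T]]=S_\pi[1/p][[u]].$$
These embeddings are compatible with the maps $S^r_\pi\ra S^r_p\otimes R_\pi$, which in case (a) are restriction to $V(R)$. So a $\d$-function on a chart is $\d_\pi$-overconvergent if and only if its series in $u$ lies in $S^r_\pi[1/p]$. For $F=\sum a_\alpha u^\alpha$ put
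$$\|F\|_s=\sup_\alpha|a_\alpha|\,p^{-s|\alpha|}.$$

\begin{lemma}\label{sandwich}
We have $S_\pi[u/\pi]^{\widehat{\ }}\subset S^r_\pi\subset S_\pi[u/\pi^r]^{\widehat{\ }}$. Consequently a series $F\in S[1/p][[u]]$ lies in $S^r_\pi[1/p]$ for all $\pi$ if and only if $\|F\|_s<\infty$ for all $s>0$, and in that case
\begin{equation}\label{ineq}
\|F\|_{r/e}\leq|F|_\pi\leq\|F\|_{1/e}.
\end{equation}
\end{lemma}

\begin{proof}
The first inclusion holds because $\phi^i(T)\equiv T^{p^i}$ mod $\pi$. For the second let $\mathcal D=R_\pi[T,u_1/\pi^r,u_2/\pi^r,\dots]$. The formulae
$$\phi(T)=T^p+u_1,\qquad\phi(u_i)=u_{i+1}+T^{p^{i+1}}-(T^p+u_1)^{p^i}$$
show that $\phi(\mathcal D)\subset\mathcal D$. Hence $\d_\pi(\pi^n\mathcal D)\subset\pi^{n-1}\mathcal D$ for $n\geq1$. Since $\d_\pi T\in\pi^{r-1}\mathcal D$, we get $\d_\pi^jT\in\mathcal D$ for $j\leq r$, and $\d^j_\pi T$ involves only $u_1,\dots,u_j$. Now complete. The last assertion follows because $e(\pi)$ is unbounded.
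\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $V$ be a chart and $f$ a $\d^{\alg}$-function. The restriction of $f$ to $V(R)$ is given by some $F\in S^r_p[1/p]$. Its restriction to $V(R_\pi)$ is given by some $F_\pi\in S^{r'}_\pi[1/p]$ with $r'\geq r$. These agree on $V(R)$, so $F_\pi=F$ as series in $u_1,\dots,u_{r'}$. Thus $F_\pi$ does not involve $\d^j_\pi T$ for $j>r$, and $F\in S^r_\pi[1/p]$. By Lemma \ref{sandwich} all $\|F\|_s$ are finite. The series $F=\sum a_\alpha u^\alpha$ then converges in each $S^r_\pi[1/p]$, so it computes $f$. The same lemma shows that every such series is a $\d^{\alg}$-function.

For $P\in V(\OCp)$ we have $|u_i(P)|<1$, since $\phi$ induces the $p$-th power map on the residue field. The open sets $\{|u(P)|\leq p^{-s}\}$, $s>0$, therefore cover $V(\OCp)$. On each of them $F$ is a uniformly convergent series of continuous functions. This gives the extension. It is unique because $V(R^{\alg})$ is dense in $V(\OCp)$, so the extensions on the charts of an arbitrary smooth $V$ glue.
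\end{proof}

\subsection{An expansion principle}
In case (b) write ${\mathcal S}^r_\pi$ for $S^r_\pi$. It is a subring of $K_\pi[[t_0,\dots,t_r]]$, where $t_i=\phi^i(t)$; in this ring the subscript of $t_i$ counts powers of $\phi$. It does not depend on the formal coordinates $t$: if $t'$ is another system, then $\d_\pi^jt'\in{\mathcal S}^j_\pi$, and conversely.

Let $f$ be a $\d$-function of order $r$ on $V$, let $P_0\in V(R)$, and let $t$ be formal coordinates centred at $P_0$. The {\it expansion} $E(f)\in{\mathcal S}^r_p$ is the pull-back of $f$ to $R[[t]]$. By Lemma \ref{sandwich} it converges near $0$, and
\begin{equation}\label{value}
f(P)=E(f)(t(P),\phi t(P),\dots,\phi^rt(P))
\end{equation}
for $P$ near $P_0$. By Lemma \ref{unique} this property characterizes it. The {\it ball} of $P_0$ is the set of points with the same image as $P_0$ in $V(k)$.

\begin{proposition}\label{principle}
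Assume that $V_k$ is connected. Then $E$ is injective, $f$ is $\d_\pi$-overconvergent if and only if $E(f)\in{\mathcal S}^r_\pi[1/p]$, and in that case $|f|_\pi=|E(f)|_\pi$.

If $f$ is totally $\d$-overconvergent, then \eqref{value} holds for $f^{\alg}$ on the whole ball of $P_0$ in $V(R^{\alg})$. If $\|E(f)\|_s\asymp s^{-\mu}$, then $f$ has growth $\mu$.
\end{proposition}

\begin{proof}
Suppose first that $V$ is a chart. We may take $T(P_0)=0$ and $t=T$. The map $S\ra R[[T]]$ is injective mod $p$, hence an isometry. Write $f$ as a formal series in $\d_\pi T,\dots,\d^r_\pi T$ with coefficients $b_\alpha\in S_\pi[1/p]$. Both conditions say that $b_\alpha\ra0$, and both norms equal $\max|b_\alpha|$. In general, any two charts of $V$ have a common $R$-point. So the condition and the norm are the same on all charts, and the extensions glue by uniqueness.

For $t=T$, formula \eqref{value} on the whole ball follows from Theorem \ref{T5}. It persists under a change of formal coordinates, which is an automorphism of the open polydisc. The last assertion follows from \eqref{polar} and \eqref{ineq}.
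\end{proof}

\section{Applications to $\d$-modular forms}\label{mod}

\subsection{Crystalline facts}
Let $A$ be a principally polarized abelian scheme over a chart $V$, and let $H$ be its first de Rham cohomology over $S$. Let $\sigma$ be the Frobenius lift on $S$ with $\sigma(T)=T^p$, and let $\Phi:H\ra H$ be the $\sigma$-linear Frobenius. For $P\in V(R)$, the Frobenius $\Phi_P$ of the fibre $H_P$ is given by Taylor's formula
\begin{equation}\label{taylor}
\Phi_P^i(x(P))=\sum_\alpha(\Phi^i\nabla^{[\alpha]}x)(P)\,u_i(P)^\alpha,\qquad x\in H.
\end{equation}
So the matrix entries of $\Phi^i_P$ are $\d$-functions of $P$, of order $i$. Since $\langle\Phi x,\Phi y\rangle=p\,\phi\langle x,y\rangle$, the inverse matrix has $\d$-functions as entries after multiplication by $p^i$. If $\Lambda$ is the $H^1_{\rm dR}$ of an abelian scheme over $W(L)$ and $\Fil\subset\Lambda$ is the module of $1$-forms, then
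\begin{equation}\label{mazur}
\Phi^{-1}\Lambda=\Lambda+p^{-1}\Fil .
\end{equation}

Let $\bar P\in X(k)$ correspond to $A_0$, and put $H_0=H^1_{\rm crys}(A_0/R)$. By Grothendieck--Messing theory \cite{Messing}, the map $(A,\omega)\mapsto\omega\in H_0^g$ identifies the points of $B(R)$ over $\bar P$ with the isotropic $g$-tuples which reduce to a basis of the Hodge filtration. An isogeny $\tau$ of $A_0$ lifts to a map pulling $\omega^{(2)}$ back to $\omega^{(1)}$ if and only if $\tau^*\omega^{(2)}=\omega^{(1)}$ in $H^g_0$. We call this identification the {\it period map}.

Ordinary points are dense in $X_k$. At such a point the completion of $X$ is ${\rm Spf}\,R[[t]]$, where $q=1+t$ (entrywise) is the symmetric matrix of Serre--Tate parameters. Put $\ell=\log q$, also entrywise. By \cite{Deligne,KatzST}, $H\otimes K[[t]]$ has a horizontal symplectic basis $\be,\be'$, consisting of two columns of length $g$, such that
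$$\Phi\be=\be,\qquad\Phi\be'=p\be',\qquad\omega_{\rm can}:=\be'+\ell\be\ \text{ is a basis of the $1$-forms over }R[[t]].$$
Here $\be$ is a basis over $R[[t]]$ of the unit root part. We write $(\lambda,\ell)$ for the point $\lambda(\be'+\ell\be)$ of $B(R)$. Put $\Psi_i=\phi^i(\ell)-p^i\ell$. Then
\begin{equation}\label{fr}
f^r(\lambda,\ell)=\frac1p\,\phi^r(\lambda)\,\Psi_r\,\lambda^\top .
\end{equation}
We use $T=q$ in case (b), so that $\Psi_i=\log(1+u_i/q^{p^i})$ entrywise. The independent entries of $\Psi_1,\dots,\Psi_r$ are series in separate variables $u/q^{p^i}$. After scaling to norm $1$ their reductions are therefore algebraically independent. Hence a homogeneous polynomial $Q$ of degree $m$ over $K$, with largest coefficient of absolute value $|Q|$, satisfies
\begin{equation}\label{Q}
\|Q(\Psi)\|_s=|Q|\,p^{mL_1(s)}.
\end{equation}

\subsection{Covariant functions near an ordinary point}

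\begin{proposition}\label{ordball}
Let $f$ be covariant of degree $m$ and order $r$ on $B_U$, and let $\bar P\in U(k)$ be ordinary. On the points over $\bar P$ we have
\begin{equation}\label{shape}
f(\lambda,\ell)=\sum_M h_M(\lambda)\,M(\Psi_1,\dots,\Psi_r),
\end{equation}
where $M$ runs over the monomials of degree $m$ in the independent entries. Each $h_M$ is a $K$-linear combination of restrictions of $f$ to fibres. Moreover, for $\gamma=1+pN$, the function $f$ is invariant under $\be\mapsto\gamma\be$, $\be'\mapsto\gamma^{-1}\be'$.
\end{proposition}

\begin{proof}
Descend $(A_0,\theta)$ to a finite field. Let $\varphi$ be its Frobenius endomorphism and let $\dagger$ be the Rosati involution. On $H_0$, the powers $\varphi^{j!}$ converge to the projector onto the span of $\be$, and the powers $(\varphi^\dagger)^{j!}$ converge to the projector onto the span of $\be'$.

Put $x_j=1+pN\varphi^{j!}$. Then $x_j$ and $x_j^\dagger$ are commuting isogenies of degree prime to $pN$. Choose a positive multiple $n_j$ of $\deg x_j^\dagger$ with $n_j\equiv\gamma$ mod $p^jN$, and put
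$$\tau_j=n_jx_j(x_j^\dagger)^{-1}\in{\rm End}(A_0).$$
Then $\tau_j^\dagger\tau_j=n_j^2$, and $\tau_j$ is the identity on $A_0[N]$. Covariance gives $f(\tau_j^*\omega)=n_j^{2m}f(\omega)$ for all points $\omega$ over $\bar P$. The maps $\tau_j^*$ converge to $\be\mapsto\gamma^2\be$, $\be'\mapsto\be'$. By continuity,
\begin{equation}\label{homog}
f(\lambda,\gamma^2\ell)=\gamma^{2m}f(\lambda,\ell).
\end{equation}
Covariance under multiplication by $\gamma$ gives $f(\gamma\lambda,\ell)=\gamma^{2m}f(\lambda,\ell)$. These two equalities prove the last assertion.

Fix $\lambda$, and let $F_\lambda\in{\mathcal S}^r_p$ be the pull-back of $f$ along $\lambda\omega_{\rm can}$. View it as a series in $\ell,\phi(\ell),\dots,\phi^r(\ell)$. By \eqref{homog} and Lemma \ref{unique}, it is a homogeneous polynomial of degree $m$; in particular it is zero if $m<0$. Rewrite it as a polynomial in $\ell,\Psi_1,\dots,\Psi_r$. Since
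$$F_\lambda\in R[[t]][1/p][[u]]=R[[t]][1/p][[\Psi]],$$
its coefficients with respect to $\Psi$ are polynomials in $\ell$ which are bounded as series in $t$. They are constant, because $\log(1+t)$ maps the open unit disc onto $\Cp$. This gives \eqref{shape}, as an identity in ${\mathcal S}^r_p[1/p]$ for each $\lambda$, hence at all points over $\bar P$.

The $M(\Psi)$ are linearly independent functions of $\ell$ by Lemma \ref{unique}. So \eqref{shape} can be solved for the $h_M$ by evaluating at finitely many values of $\ell$.
\end{proof}

\begin{corollary}\label{weight}
Assertions 1 and 2 of Theorem \ref{T3} hold for every $U$.
\end{corollary}

\begin{proof}
Choose an ordinary $\bar P\in U(k)$. By Proposition \ref{principle} some $h_M(\lambda_0)$ is not zero. Expand $f$ at $(\lambda_0,0)$ in the coordinates $\lambda-\lambda_0$ and $t$. Then $E(f)=\sum E(h_M)M(\Psi)$.

If the restrictions of $f$ to the fibres are totally $\d$-overconvergent, then so are the $h_M$. By \eqref{Q} and Proposition \ref{principle}, so is $f$. The converse holds because overconvergence is preserved by pull-back.

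If $f$ has algebraic weight, the $E(h_M)$ are series with bounded coefficients. Then $\|E(f)\|_s=O(s^{-m})$ by \eqref{Q}. Setting $\lambda-\lambda_0$ and its $u$-variables equal to zero does not increase $\|\ \|_s$, and it turns $E(f)$ into $\sum h_M(\lambda_0)M(\Psi)$. So \eqref{Q} also gives the lower bound, and $\|E(f)\|_s\asymp s^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, assertion 3]
Over $\widehat U$ the unit root subbundle $H^0\subset H$ is a complement to the Hodge bundle. Define $C(P)\in GL_g(R)$ by $\Phi_P\omega\equiv p\,C(P)\,\omega$ mod $H^0_P$, so that $C(\lambda,\ell)=\phi(\lambda)\lambda^{-1}$. By \eqref{taylor}, $c=\det C$ is an invertible $\d$-function. It is covariant of degree $0$, since isogenies respect $\Phi$ and $H^0$. The same is then true of
$$f=\exp\left(\phi(c)/c^p-1\right)=\exp\left(p\,\d c/c^p\right).$$
Pull $f$ back to ${\mathbb G}_m$ by $\lambda={\rm diag}(T,1,\dots,1)$, $\ell=0$, and put $w_i=u_i/T^{p^i}$. Then $\phi(c)/c^p=(1+w_2)(1+w_1)^{-p-1}$. At $u_1=0$ the series of $f$ becomes $\exp(w_2)$, so $\|f\|_s=\infty$ for $s<1/(p-1)$. By Lemma \ref{sandwich}, $f$ is not totally $\d$-overconvergent.
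\end{proof}

\subsection{The effect of a non-ordinary point}\label{nonord}
Let $U$ and $f$ be as in Theorem \ref{T2}. Choose a chart $U'\subset U$ which contains a non-ordinary point and over which $H$ and the Hodge bundle are free. Put $S=\cO(\widehat{U'})$ and $B'=B_{U'}\simeq U'\times GL_g$. Let ${\mathfrak g}={\mathfrak{sp}}(H)[1/p]$, with its induced connection and Frobenius. The trace form identifies ${\mathfrak g}$ with its dual.

For $P\in B'(R)$ let $Y_P$ be the $K$-variety of linearly independent isotropic $g$-tuples in $H_P\otimes K$. It is homogeneous under $Sp(H_P\otimes K)$. Near $P$ the period map ${\rm per}$ is a $K$-analytic map to $Y_P(K)$ whose differential is given by $\nabla$. By the Kodaira--Spencer isomorphism it is a local isomorphism. If $T$ denotes \'etale coordinates on $B'$, it follows that
\begin{equation}\label{coords}
y\mapsto\phi^i\big(T({\rm per}^{-1}(\Phi^{-i}y))\big)
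\end{equation}
is a system of $K$-analytic coordinates on $Y_P$ near $\Phi^i\omega_P$. By \eqref{value} and Lemma \ref{unique}, there is a unique analytic germ $G_P$ on $Y_P^{r+1}$ at $(\omega_P,\Phi\omega_P,\dots,\Phi^r\omega_P)$ such that
$$f(P')=G_P(\omega_{P'},\Phi\omega_{P'},\dots,\Phi^r\omega_{P'})\quad\text{for $P'$ near $P$}.$$
An element $\xi\in{\mathfrak g}_P$ acts diagonally on $Y_P^{r+1}$ as a vector field. Let $Df(P,\xi)$ be the value of $\xi G_P$ at the base point.

\begin{lemma}\label{Ddelta}
For $\xi\in{\mathfrak g}$, the function $P\mapsto Df(P,\xi_P)$ is a $K$-multiple of a $\d$-function of order $r$ on $B'$.
\end{lemma}

\begin{proof}
Let $\kappa(\xi)$ be the tangent vector to $B'$ with $\nabla_{\kappa(\xi)}\omega=\xi\omega$, and put $\kappa_j(\xi)=dT_j(\kappa(\xi))$. This is a linear form in $\xi$ whose coefficients are regular functions on $B'$. The chain rule in the coordinates \eqref{coords} gives
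$$Df(P,\xi)=\sum_{i,j}\frac{\partial f}{\partial\phi^i(T_j)}(P)\cdot\phi^i\big(\kappa_j(\Phi_P^{-i}\xi\Phi_P^i)\big).$$
A $p$-power multiple of $\partial/\partial\phi^i(T_j)$ preserves $R[T,\d T,\dots,\d^rT]$. It extends, by \'etaleness and continuity, to the ring of $\d$-functions of order $r$. So the first factor has the required form.

Write $\Phi^i_P=M_i(P)\circ\phi^i$ in a basis of $H$. The matrix of $\Phi_P^{-i}\xi\Phi^i_P$ is $\phi^{-i}(M_i^{-1}\xi M_i)$. The second factor is therefore a linear form in the entries of $M_i^{-1}\xi M_i$, with coefficients $\phi^i$ of regular functions. It has the required form by \eqref{taylor}.
\end{proof}

Let $S_o$ be the completed ring of the ordinary locus of $U'$, and let $H^0\subset H\otimes S_o$ be the unit root part. Define
$${\mathfrak n}\subset{\mathfrak r}\subset{\mathfrak p}\subset{\mathfrak g}\otimes_SS_o$$
to consist of the elements which respectively kill $H^0$, act on $H^0$ by a scalar, and preserve $H^0$. These are sub-$F$-isocrystals. We have ${\mathfrak n}^\perp={\mathfrak p}$, the slope of ${\mathfrak n}$ is $-1$, and ${\mathfrak p}/{\mathfrak n}={\rm End}(H^0)[1/p]$ has slope $0$.

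\begin{lemma}\label{rigid}
The module ${\mathcal N}$ of elements of ${\mathfrak g}$ which are orthogonal to ${\mathfrak r}$ is zero.
\end{lemma}

\begin{proof}
The finite $S[1/p]$-module ${\mathcal N}$ is stable under $\nabla$ and Frobenius. Coherent modules with connection are locally free. Hence ${\mathcal N}$ is locally a direct summand, and the horizontal injection $\sigma^*{\mathcal N}\ra{\mathcal N}$ is bijective. So ${\mathcal N}$ is a sub-$F$-isocrystal of ${\mathfrak g}$ on $U'_k$. Its restriction ${\mathcal N}_o$ to the ordinary locus lies in ${\mathfrak r}^\perp\subset{\mathfrak p}$.

The monodromy of $H^0$ on the ordinary locus of ${\mathcal A}_g\otimes k$ is $GL_g(\bZ_p)$ \cite[Ch. V, Sec. 7]{FC}. On the ordinary locus of $U'_k$ it is therefore open. Unit root $F$-isocrystals correspond to $p$-adic representations \cite{Crew}, and ${\mathfrak n}$ is a Tate twist of ${\rm Sym}^2H^0$. So ${\mathfrak n}$ is irreducible, and ${\mathcal N}_o\cap{\mathfrak n}$ is either ${\mathfrak n}$ or $0$.

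Suppose that ${\mathfrak n}\subset{\mathcal N}_o$. Then the sum of the slopes of ${\mathcal N}$ is $-g(g+1)/2$ at ordinary points, hence at all points of $U'_k$. At a non-ordinary point write the slopes of $H$ as $\frac12\pm\rho_i$, where $\frac12\geq\rho_1\geq\dots\geq\rho_g\geq0$ and $\rho_g<\frac12$. The slopes of ${\mathfrak g}$ are $0$, $\pm2\rho_i$, and $\pm\rho_i\pm\rho_j$ for $i<j$. The sum of the negative ones is
$$-\sum_{i=1}^g2(g-i+1)\rho_i>-g(g+1)/2,$$
a contradiction.

Thus ${\mathcal N}_o$ embeds horizontally in ${\rm End}(H^0)[1/p]$. Let $\mathbb F$ be the fraction field of the Serre--Tate ring $R[[t]]$ at an ordinary point. The connection on ${\rm End}(H^0)\otimes\mathbb F$ is trivial, so ${\mathcal N}\otimes\mathbb F$ is spanned by horizontal elements $\xi$. For such a $\xi$ we have $\xi\be=a\be$ and $\xi\be'=-a^\top\be'+b\be$, with constant matrices $a,b$. Therefore
$$\xi\omega_{\rm can}=-a^\top\omega_{\rm can}+(a^\top\ell+\ell a+b)\,\be ,$$
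and the entries of $a^\top\ell+\ell a$ lie in $\mathbb F$. Elements $y$ of $\mathbb F$ satisfy $|y|_s=O(1)$, whereas a non-zero linear combination of the independent entries of $\ell$ does not. So $a^\top Z+Za=0$ for every symmetric matrix $Z$. This forces $a=0$, and hence $\xi=0$.
\end{proof}

\begin{proposition}\label{Dzero}
We have $Df=0$. Consequently each germ $G_P$ is killed by the diagonal action of ${\mathfrak g}_P$.
\end{proposition}

\begin{proof}
Let $P$ have ordinary reduction. Write the point in the $i$-th factor of $Y_P^{r+1}$ as $x_i(\be'+z_i\be)$, with $x_i$ invertible and $z_i$ symmetric. For the point $\Phi^i\omega$ we have $x_i=p^i\phi^i(\lambda)$ and $z_i=p^{-i}\phi^i(\ell)$, so $\Psi_i=p^i(z_i-z_0)$. By Proposition \ref{ordball},
\begin{equation}\label{Gshape}
G_P\ \text{is a homogeneous polynomial of degree $m$ in the $z_i-z_0$,}
\end{equation}
with coefficients analytic in $x_0,\dots,x_r$. Elements of ${\mathfrak n}_P$ translate all the $z_i$ by the same matrix, so they kill $G_P$.

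Let $\eta$ be $1$ on $\be$ and $-1$ on $\be'$. The maps $\be\mapsto\gamma^{p^j}\be$, $\be'\mapsto\gamma^{-p^j}\be'$ commute with $\Phi$, preserve $f$, and tend to the identity. Hence $Df(P,\eta)=0$. Since ${\mathfrak r}_P={\mathfrak n}_P\oplus K\eta$, we conclude that $Df(P,\cdot)$ kills ${\mathfrak r}_P$ at every ordinary $P$.

The ring of $\d$-functions of order $r$ on $B'\simeq U'\times GL_g$ is the completion of a free $S$-module. It has a basis $(c_\alpha)$ which remains a basis over $S_o$. By Lemma \ref{Ddelta} we can write $Df=\sum d_\alpha c_\alpha$ with $d_\alpha\in{\mathfrak g}^\vee={\mathfrak g}$. By what we have just shown, every $d_\alpha$ is orthogonal to ${\mathfrak r}$. Lemma \ref{rigid} gives $Df=0$.

For $P'$ near $P$, the germ $G_{P'}$ is the germ of $G_P$ at $(\omega_{P'},\dots,\Phi^r\omega_{P'})$. So $\xi G_P$ vanishes at all these points, and it is zero by Lemma \ref{unique}.
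\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $P\in B'(R)$ with ordinary reduction. Write $G=G_P$, $Y=Y_P$, ${\mathfrak s}={\mathfrak g}_P$ and $Sp=Sp(H_P\otimes K)$, and let $y^0\in Y^{r+1}$ be the base point.

{\it Step 1: $G$ generates a finite-dimensional ${\mathfrak s}^{r+1}$-module.}
Let $I_i$ be the annihilator of $G$ in the enveloping algebra ${\mathcal U}({\mathfrak s})$ acting on the $i$-th factor. The diagonal ${\mathfrak s}$ kills $G$, so the left ideal $I_i$ is stable under ${\rm ad}({\mathfrak s})$. It is therefore two-sided and stable under $Sp$. By \eqref{Gshape}, $I_i$ contains $\xi^{m+1}$ for all $\xi\in{\mathfrak n}_P$, hence for all conjugates of such $\xi$. These conjugates span the simple Lie algebra ${\mathfrak s}$. By the Poincar\'e--Birkhoff--Witt theorem each ${\mathcal U}({\mathfrak s})/I_i$ is finite-dimensional, which proves the claim.

{\it Step 2: $G$ is the germ of a regular function on $Y^{r+1}$.}
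The group $Sp^{r+1}$ is simply connected, so the module of Step 1 is an algebraic representation of it. The function $\zeta\mapsto(\zeta^{-1}G)(y^0)$ is regular on $Sp^{r+1}$, and it has the same Taylor series at $1$ as $\zeta\mapsto G(\zeta y^0)$. Hence it is right invariant under the Lie algebra of the stabilizer of $y^0$. This stabilizer is unipotent, so it is connected, and the function descends to $Y^{r+1}$. By Proposition \ref{Dzero} it is invariant under the diagonal $Sp$.

{\it Step 3: $\cO(Y)$ is generated by the coordinates of the $g$ vectors.}
We have $Y=Sp/{\mathbf N}$, where ${\mathbf N}$ is the unipotent radical of a Siegel parabolic. So $\cO(Y)=\bigoplus\mathbb V^*\otimes\mathbb V^{\mathbf N}$, the sum being over the irreducible representations $\mathbb V$ of $Sp$. Each $\mathbb V^{\mathbf N}$ is irreducible under the Levi factor $GL_g$. The summands are thus irreducible, pairwise non-isomorphic $Sp\times GL_g$-modules. The subalgebra generated by the coordinates is a submodule. It contains the minors $\det(\langle v_i,\be_j\rangle)_{i,j\leq n}$, $n=1,\dots,g$, where $(v_1,\dots,v_g)\in Y$. These are highest weight vectors for the fundamental weights of $Sp$, and their products give every dominant weight. So the subalgebra meets, and therefore contains, every summand.

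{\it Step 4: conclusion.}
Since $Sp$ is reductive, $G$ lifts to an invariant polynomial in $(r+1)g$ vectors of $H_P\otimes K$. By Weyl's first fundamental theorem \cite{Weyl}, it is a polynomial in their pairings. The pairings within one factor vanish on $Y$. Those between the factors $a>b$ are the entries of $x_a(z_a-z_b)x_b^\top$, which are linear in $z$. By \eqref{Gshape} we may keep only the part of degree $m$ of the polynomial. Finally,
$$\langle\Phi^a\omega,\Phi^b\omega^\top\rangle=p^{b+1}f^{ab}.$$
So assertion 1 holds near $P$, and it holds on $B_U$ because $E$ is injective.

By assertion 1, $f$ has algebraic weight. Assertion 2 now follows from Corollary \ref{weight}.

For assertion 3 it is enough to treat $f^r$, since $\phi$ is an isometry. By \eqref{fr}, \eqref{Q}, \eqref{ineq} and Proposition \ref{principle}, each entry has $|\ |_\pi\leq p^{1+L_1(1/e)}$. At $\lambda=1$ an entry is $p^{-1}(\phi^r-p^r)\log(1+t)$ for a single parameter $t$, so Lemma \ref{nocancel} gives equality. We conclude by \eqref{polar} and \eqref{ceil}.
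\end{proof}

\subsection{Arbitrary families}

\begin{proof}[Proof of Theorem \ref{T4}]
It is enough to treat $f^r$. By Proposition \ref{principle} we may assume that $V$ is a chart, of relative dimension $d$, on which $H$ is free. Let $\Gamma(s)$ be the maximum of $\sup_\alpha|\nabla^{[\alpha]}x|\,p^{-s|\alpha|}$ as $x$ runs over a basis of $H$. By \eqref{taylor},
\begin{equation}\label{frtaylor}
f^r_{ij}=\frac1p\sum_\alpha\langle\Phi^r\nabla^{[\alpha]}\omega_i,\omega_j\rangle\,u_r^\alpha .
\end{equation}
Put $\Delta(s)=\max(1,\max_{i,j}\|f^r_{ij}\|_s)$, so that $\Delta=O(\Gamma)$. We show that $\Gamma(s)\asymp s^{-\mu}$ for a difference of slopes $\mu$, and that $\Gamma=O(\Delta)$. The first statement gives $\mu=\mu(A/V)$, as one sees by taking $s=1/|\alpha|$. The theorem then follows from \eqref{polar} and \eqref{ineq}.

{\it Step 1: the generic disc.}
Let $L_0$ be an algebraic closure of $k(V_k)$. Let $L$ be an algebraic closure of $L_0(c_1,\dots,c_d)$, where the $c_i$ are indeterminates. Let $\iota:S\ra W(L_0)$ be the isometric embedding with $\iota\sigma=\phi\iota$ which lifts $S/p\subset L_0$. Define $\jmath:S\ra W(L)[[z]]$ by
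$$\jmath(a)=\sum_\alpha\iota(\partial^\alpha a/\alpha!)\,[c]^\alpha z^{|\alpha|}.$$
Put $K'=W(L)[1/p]$ and ${\mathcal B}=W(L)[[z]][1/p]$; the ring ${\mathcal B}$ is a principal ideal domain. Then $M=\jmath^*H[1/p]$ is the $F$-isocrystal of an abelian scheme over $L[[z]]$ with constant Newton polygon. We take its Frobenius with respect to $z\mapsto z^p$. Its fibre at $z=0$ is $M_0=\iota^*H[1/p]$.

Give ${\mathcal M}=M\otimes_{K'}M_0$ the Frobenius $\Phi'=p^{-1}\Phi\otimes\Phi$. Define a ${\mathcal B}$-linear map $\ev:{\mathcal M}\ra K'[[z]]$ by
$$\ev(\jmath^*x\otimes y)=\sum_\alpha\langle\iota^*\nabla^{[\alpha]}x,y\rangle\,[c]^\alpha z^{|\alpha|}.$$
This is parallel transport to $z=0$ followed by the pairing. Parallel transport is the unique horizontal map which is the identity at $z=0$, so it commutes with Frobenius. Hence $\ev\circ\Phi'=\sigma\circ\ev$. All these series have finite $|\ |_s$ for $s>1/(p-1)$.

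The $c_i$ are algebraically independent over $L_0$. So when $y$ is defined over $W(L_0)[1/p]$, there is no cancellation between terms with the same $|\alpha|$. It follows that $\Gamma(s)\asymp\max|\ev(v)|_s$, where $v$ runs over any ${\mathcal B}$-basis of ${\mathcal M}$. By \eqref{frtaylor} it also follows that
\begin{equation}\label{evf}
\|f^r_{ij}\|_s=p^{1-r}\,|\ev(\jmath^*\omega_i\otimes\Phi^{-r}\iota^*\omega_j)|_s .
\end{equation}

{\it Step 2: the growth of $\Gamma$.}
An $F$-isocrystal over $L[[z]]$ with constant Newton polygon has a filtration whose graded pieces are constant and isoclinic, with increasing slopes \cite[2.6.3 and 2.7.1]{KatzSlope}. So ${\mathcal M}$ has a basis $v_1,\dots,v_n$ such that, for a suitable $h$,
$$\Phi'^hv_j\equiv p^{h\mu_j}v_j\mod(v_1,\dots,v_{j-1}),\qquad\mu_1\leq\dots\leq\mu_n.$$
The Newton polygon is symmetric, so each $\mu_j$ is a difference of two slopes of $M_0$. Apply Lemma \ref{frob} successively to the series $y_j=\ev(v_j)$. By induction on $j$ we get
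$$\max(1,|y_1|_s,\dots,|y_j|_s)\asymp s^{-\mu}\quad\text{for some non-negative }\mu\in\{0,\mu_1,\dots,\mu_j\}.$$
The case $j=n$ is the claim about $\Gamma$. We also see that $y_j$ is bounded when $\mu_j\leq0$.

{\it Step 3: comparison with $\Delta$.}
Let ${\mathcal M}'$ be the set of $v\in{\mathcal M}$ with $|\ev(v)|_s=O(\Delta(s))$. It is a $\Phi'$-stable submodule. The quotient ${\mathcal M}/{\mathcal M}'$ is torsion free, because $|\ |_s$ is multiplicative, so it is free. Let $Q$ be its fibre at $z=0$, a quotient isocrystal of $M_0\otimes M_0$. By Step 2, all slopes of $Q$ are positive.

Let $\Lambda=\iota^*H\otimes W(L)$, and put $\Lambda'=\Phi^{-r}\Lambda$ and $\Fil'=\Phi^{-r}\Fil$. By \eqref{evf}, $\Fil\otimes\Fil'$ maps to zero in $Q$. Both $\Lambda$ and $\Lambda'$ satisfy \eqref{mazur}, so
$$\Phi'^{-1}(\Lambda\otimes\Lambda')=p\,(\Lambda+p^{-1}\Fil)\otimes(\Lambda'+p^{-1}\Fil')\subset\Lambda\otimes\Lambda'+p^{-1}\Fil\otimes\Fil'.$$
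Thus $Q$ has a $\Phi'^{-1}$-stable lattice, and its slopes are $\leq0$. Hence $Q=0$ and ${\mathcal M}'={\mathcal M}$, which says that $\Gamma=O(\Delta)$.
\end{proof}

\section{Applications to $\d$-characters}\label{chars}

\subsection{Growth of $\d$-characters}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $t$ be formal coordinates at the origin of $A$ and let ${\mathcal F}$ be the formal group law. We use case (b) with $T=t$. By Lemma \ref{unique}, $E(\psi)$ is a homomorphism from $\prod_i{\mathcal F}^{\phi^i}$ to the additive group. So it is linear in the logarithms:
$$E(\psi)=\sum_{i=0}^r\ell_{\omega_i}^{\phi^i}(t_i).$$
This is \eqref{symbol}.

For $i\geq1$ let $w_i$ be the difference of $t_i=t^{p^i}+u_i$ and $t^{p^i}$ in the group law ${\mathcal F}^{\phi^i}$. The entries of $w_i$ lie in $(u_i)R[[t,u_i]]$, and those of $u_i$ lie in $(w_i)R[[t,w_i]]$. So replacing $u$ by $w$ preserves $\|\ \|_s$. We have
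$$E(\psi)=a_0+\sum_{i=1}^r\ell_{\omega_i}^{\phi^i}(w_i),\qquad a_0=\sum_{i=0}^r\sigma^i\ell_{\omega_i}.$$
The series $a_0$ is bounded, since it is the constant term of $E(\psi)\in R[[t]][1/p][[u]]$. Hence
$$\|E(\psi)\|_s=\max(|a_0|,|\ell_{\omega_1}|_s,\dots,|\ell_{\omega_r}|_s).$$
The formula for $a_0$ shows that $|\ell_{\omega_0}|_s$ does not exceed this maximum. As $\psi\ne0$, we get
\begin{equation}\label{normpsi}
\|E(\psi)\|_s\asymp\max(1,|\ell_{\omega_0}|_s,\dots,|\ell_{\omega_r}|_s).
\end{equation}

By Katz \cite[Ch. V]{KatzD}, formal integration defines a map
$$H^1_{\rm dR}(A/R)\otimes K\ra K[[t]]\big/R[[t]][1/p]$$
which carries $\Phi$ to $\sigma$, sends $\omega$ to $\ell_\omega$, and has the slope zero part as its kernel. Let $M$ be the subisocrystal generated by the $\omega_i$. Choose a basis $v_j$ of $M$ with $\Phi^nv_j=p^{n\mu_j}v_j$ for some $n\geq1$, and let $y_j$ be a series representing $v_j$. If $\mu_j=0$, then $y_j$ is bounded. If $\mu_j>0$, then $y_j$ is unbounded while $\sigma^ny_j-p^{n\mu_j}y_j$ is bounded, so $|y_j|_s\asymp s^{-\mu_j}$ by Lemma \ref{frob}.

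Modulo bounded series, each $\ell_{\omega_i}$ is a linear combination of the $y_j$, and each $y_j$ is a linear combination of series $\sigma^l\ell_{\omega_i}$ with $l\geq0$. Since $|\sigma y|_s\leq|y|_s$, the right side of \eqref{normpsi} is $\asymp s^{-\mu(\psi)}$. By Proposition \ref{principle}, $\psi$ has growth $\mu(\psi)$.

Let $\rho>0$ be the largest slope of $A_k$, and let $g=\dim A_k$. By \eqref{mazur}, $\Fil$ has non-zero image in the isoclinic quotient of slope $\rho$. So the $1$-forms with zero image form a space of dimension at most $g-1$. The $\d$-characters of order $r$ with $\mu(\psi)<\rho$ therefore span a space of dimension at most $(r+1)(g-1)$. The module of all $\d$-characters of order $r$ has rank at least $(r-1)g$ \cite[Sec. 6.1]{BM}, and this is larger when $r\geq2g$. This proves assertion 1.

Now let $A$ be an elliptic curve with logarithm $\ell=t+\cdots$, and write $\psi=\sum c_i\phi^i\circ\ell$ near the origin. The group $A(k)$ is $p$-divisible. So for every $n$, each point of $A(R_\pi)$ is the sum of a point of $p^nA(R_\pi)$ and a point of the formal group. Since $\psi^{\alg}$ is a homomorphism and is bounded on $A(R_\pi)$, its supremum $|\psi|_\pi$ equals its supremum on the formal group. Proposition \ref{principle}, Lemma \ref{nocancel} and Example \ref{logs} give
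$$|\psi|_\pi=\max_i|c_i|\cdot p^{L_h(1/e)}.$$
For $\pi=p$ the left side is $1$, because $\psi$ is not divisible by $p$, and $L_h(1)=-1$. Hence $\max|c_i|=p$. Assertion 2 follows from \eqref{polar} and \eqref{ceil}.
\end{proof}

\subsection{Growth of the forms $f^\sharp$}
Let $\Theta:X_1(N)_R\ra A$ be the modular parametrization attached to a rational newform of weight $2$ and level $N$ prime to $p$. Let $\psi$ be a basic $\d$-character of $A$; it is not divisible by $p$. The form $f^\sharp$ is $\psi\circ\Theta$; cf. \cite[Sec. 6.2]{BM}. We may regard it on any open set with non-empty special fibre.

\begin{corollary}\label{sharp}
Let $h=1$ if $A_k$ is ordinary and $h=2$ if $A_k$ is supersingular. Then $f^\sharp$ has growth $1/h$. If $\Theta$ is separable mod $p$, then $\nu(f^\sharp,\pi)=\lceil(\log_pe)/h\rceil$ for all $\pi\in\Pi$.
\end{corollary}

\begin{proof}
We have $|f^\sharp|_\pi\leq|\psi|_\pi=p^{1+L_h(1/e)}$. Choose an $R$-point $P_0$ and a formal coordinate $t$ there. On the ball of $P_0$, the point $\Theta(P)-\Theta(P_0)$ has coordinate $\vartheta(t)\in tR[[t]]$. The map $\Theta$ is non-constant mod $p$, since its degree is the same on both fibres. So $\vartheta$ mod $p$ vanishes to some finite order $d$, and in the separable case we can choose $P_0$ with $d=1$.

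The series $\vartheta$ maps the closed disc of radius $p^{-s}$ in $\Cp$ onto a disc of radius at least $p^{-ds}$. Hence $|\ell\circ\vartheta|_s\geq|\ell|_{ds}$. Apply Lemma \ref{nocancel} to
$$f^\sharp-f^\sharp(P_0)=\sum_ic_i\,\phi^i\circ\ell\circ\vartheta .$$
This gives $|f^\sharp|_\pi\geq p^{1+L_h(d/e)}$, and both assertions follow from Example \ref{logs}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barcau} M. Barcau, {\it Isogeny covariant differential modular forms and the space of elliptic curves up to isogeny}, Compositio Math. 137 (2003), 237--273.

\bibitem{siegel} M. Barcau, A. Buium, {\it Siegel differential modular forms}, Int. Math. Res. Not. 2002, no. 28, 1457--1503.

\bibitem{char} A. Buium, {\it Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. 122 (1995), 309--340.

\bibitem{book} A. Buium, {\it Arithmetic Differential Equations}, Math. Surveys Monogr. 118, AMS, 2005.

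\bibitem{BM} A. Buium, L. E. Miller, {\it Solutions to arithmetic differential equations in algebraically closed fields}, Adv. Math. 375 (2020). Section numbers refer to arXiv:1911.00112.

\bibitem{PDE} A. Buium, L. E. Miller, {\it Purely Arithmetic PDEs over a $p$-adic Field: $\d$-Characters and $\d$-Modular Forms}, Mem. Eur. Math. Soc. 6, 2023.

\bibitem{over} A. Buium, A. Saha, {\it Differential overconvergence}, arXiv:1104.0120.

\bibitem{BV} A. Buium, A. Vasiu, {\it The $\d$-invariant theory of Hecke correspondences on ${\mathcal A}_g$}, arXiv:2208.00286.

\bibitem{CT} B. Chiarellotto, N. Tsuzuki, {\it Log-growth filtration and Frobenius slope filtration of $F$-isocrystals at the generic and special points}, Doc. Math. 16 (2011), 33--69.

\bibitem{Crew} R. Crew, {\it $F$-isocrystals and $p$-adic representations}, Proc. Sympos. Pure Math. 46, Part 2 (1987), 111--138.

\bibitem{Deligne} P. Deligne, {\it Cristaux ordinaires et coordonn\'ees canoniques}, in: Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.

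\bibitem{DS} N. Dogra, A. Saha, {\it Arithmetic jet spaces and the unramified Zilber--Pink conjecture for subvarieties of abelian varieties}, arXiv:2610.17325.

\bibitem{Dwork} B. Dwork, {\it On $p$-adic differential equations II}, Ann. of Math. 98 (1973), 366--376.

\bibitem{FC} G. Faltings, C.-L. Chai, {\it Degeneration of Abelian Varieties}, Springer, 1990.

\bibitem{GPS} L. Gurney, S. Pandit, A. Saha, {\it Delta characters and filtered isocrystals}, arXiv:2609.28365.

\bibitem{KatzSlope} N. Katz, {\it Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979), 113--163.

\bibitem{KatzST} N. Katz, {\it Serre--Tate local moduli}, in: Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.

\bibitem{KatzD} N. Katz, {\it Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums}, in: Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Springer, 1981.

\bibitem{Messing} W. Messing, {\it The Crystals Associated to Barsotti--Tate Groups}, Lecture Notes in Math. 264, Springer, 1972.

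\bibitem{Pandit} S. Pandit, {\it Delta characters and crystalline cohomology of abelian schemes}, arXiv:2605.00713.

\bibitem{Weyl} H. Weyl, {\it The Classical Groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
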